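\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\CH}{\mathcal H}
\newcommand{\CB}{\mathcal B}
\newcommand{\CS}{\mathcal S}
\newcommand{\CM}{\mathcal M}
\newcommand{\CD}{\mathcal D}
\newcommand{\CU}{\mathcal U}
\newcommand{\bT}{\boldsymbol T}
\newcommand{\tT}{\widetilde{\boldsymbol T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Complete invariants for the nc Cowen-Douglas class]{Curvature and local operators as complete invariants for the noncommutative Cowen-Douglas class}
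\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deb and Vinnikov showed that a tuple in the noncommutative Cowen-Douglas class over a bi-full domain is determined, up to unitary equivalence, by a noncommutative hermitian holomorphic vector bundle. We prove that one real-valued function, the total trace of the curvature of this bundle, already determines the tuple. This holds for every rank, every number of variables and every noncommutative domain.

We also show that the local operators of order zero form a complete invariant, which answers a question of Deb and Vinnikov. Further, the least condition number of a similarity between two tuples is computed exactly from their ordinary hermitian holomorphic bundles at the separate matrix sizes.

Any infinite set of matrix sizes suffices for these results. In two or more variables no finite set suffices, whatever the tuple. For a classical Cowen-Douglas operator of rank $r$, the curvature function on matrices of sizes $6r^2$ and $6r^2+1$ is a complete unitary invariant.
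\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One of the most satisfying solutions of a unitary equivalence problem is due to Cowen and Douglas \cite{CD1}. An operator in their class $\mathrm B_1(\CD)$ over a planar domain $\CD$ is determined by one real-valued function, the curvature of its line bundle of eigenvectors. In rank $r>1$ the bundle still determines the operator, but its curvature does not. One needs covariant derivatives of the curvature, or local operators, up to an order depending on $r$. See \cite{CD2,CS} for commuting tuples and \cite{Chen} for invariants of Specht type. The aim of this article is to show that the simplicity of rank one returns, in every rank and for noncommuting tuples, once eigenvalues are allowed to be matrices.

The backward shift $T$ on $\ell^2$ illustrates the setting. For an $n\times n$ matrix $W$ of spectral radius less than one, the solutions $f:\C^n\to\ell^2$ of $Tf=fW$ form a space of dimension $n$. These spaces fit into a hermitian holomorphic vector bundle, whose natural frame has Gram determinant $\det\sum_{k\ge0}W^kW^{*k}$. For $n=1$, the Laplacian of the logarithm of this determinant is the classical curvature, up to sign.

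Matricial eigenvalues go back to Taylor \cite{Taylor} and belong to free noncommutative (nc) function theory \cite{KVV}. Deb and Vinnikov \cite{DV} used them to define the nc Cowen-Douglas class $\mathrm B_r(\Omega)_{nc}$ of $d$-tuples $\bT$ over a nc domain $\Omega$. Their classification theorem \cite[Theorem 5.26]{DV} assumes that $\Omega$ is bi-full, that is, closed under similarities and under passing to the diagonal blocks of block triangular points. It says that two tuples are unitarily equivalent exactly when their nc hermitian holomorphic vector bundles are isomorphic. The hermitian structure in that theorem pairs the fibres over any two points, and so records all inner products between entries of eigenvectors. Three problems are left open in \cite{DV}: to find invariants of the bundle (Remark 5.27), to decide whether local operators of finite order determine the tuple (Introduction), and to classify by local operators without assuming that a global unitary is given (Remark 6.7). We treat all three.

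After the preliminaries of Section \ref{sec:prelim}, we turn in Section \ref{sec:curv} to the function
\[
\kappa_{\bT}(W)=\Delta\log\det G(W),\qquad W\in\Omega .
\]
Here $G$ is the Gram matrix of a holomorphic frame of matricial eigenvectors and $\Delta$ is the Laplacian in the entries of $W$. Our main result, Theorem \ref{thm:main}, gives for arbitrary ranks and arbitrary nc domains
\[
\bT\ \text{and}\ \tT\ \text{are unitarily equivalent}\quad\Longleftrightarrow\quad\kappa_{\bT}=\kappa_{\tT}.
\]
It is enough to have equality on a nonempty open set in each of infinitely many matrix sizes. It is even enough that $\kappa_{\bT}/\kappa_{\tT}\to1$ at infinity along similarity orbits. This may be compared with the conjecture of \cite{CD1} relating similarity to a curvature ratio that tends to $1$ at the boundary, which was disproved by Clark and Misra \cite{CM1,CM2}. Behind the theorem is the fact that the functions $\kappa$ of inequivalent irreducible tuples are linearly independent.

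Section \ref{sec:local} concerns local operators. Theorem \ref{thm:local} shows that pointwise unitary equivalence of the local operators of order \emph{zero} implies unitary equivalence of the tuples. So does equivalence of the local operators of all orders at one point. The unitaries in these hypotheses need not be related to each other, nor respect the matrix structure.

In Section \ref{sec:sim} we prove a quantitative form of the theorem of Deb and Vinnikov. The least condition number of a similarity between two tuples equals the supremum, over the matrix sizes, of the least distortion of a holomorphic isomorphism between their bundles (Theorem \ref{thm:sim}). The bundle maps are not assumed to be nc functions, so this is not a statement about multipliers of nc kernels as in \cite{BMV}. For the classical bundle, Kwon and Treil \cite{KT} obtained a criterion of this kind for a contraction to be similar to the backward shift, and there the assumption of contractivity is essential.

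Finally, Section \ref{sec:levels} shows that for $d\ge2$ the requirement of infinitely many matrix sizes cannot be weakened for any tuple. For $d=1$ and a fixed rank, two sizes suffice, but they must grow with the rank.

The principle that matrix coefficients recover noncommutative products from commutative data is not new. It appears in Arveson's invariants for compact operators \cite{Arv}, in de la Salle's work on complete isometries \cite{dlS}, and in the work of Klep and Vol\v ci\v c on free loci \cite{KV}. Lemma \ref{lem:algebra} is an instance of it. The main additional step here is to extract a nonzero positive functional from the growth of $\kappa$ along a degenerating similarity orbit.

\section{Preliminaries}\label{sec:prelim}

In this section we fix notation and establish the facts on matricial eigenspaces that are used later. Hilbert spaces are complex and separable. We write $M_n=\C^{n\times n}$, and $e_1,e_2,\dots$ for the standard basis vectors. A row $f\in\CH^{1\times n}$ is viewed as an operator $\C^n\to\CH$, and $\langle f,g\rangle=\tr g^*f$. For $h\in\CH$ and $y\in\C^n$, the row $hy^*$ is the operator $z\mapsto\langle z,y\rangle h$.

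\subsection{The noncommutative Cowen-Douglas class}\label{ss:class}

A \emph{nc domain} is a nonempty set $\Omega=\coprod_n\Omega_n$, closed under direct sums, with each $\Omega_n\subset M_n^d$ open and connected. This includes the nc domains of \cite{DV}, which are also required to be uniformly open. We call $n$ a \emph{level} if $\Omega_n\ne\emptyset$. The levels form an additive semigroup, so they include all large multiples of their greatest common divisor. In particular,
\begin{equation}\label{eq:levels}
\text{if $n$ is a level, then $N-n$ is a level for every large level $N$.}
\end{equation}

For $\bT=(T_1,\dots,T_d)\in\CB(\CH)^d$ and $W\in M_n^d$, define
\[
D_W:\CH^{1\times n}\to(\CH^{1\times n})^{\oplus d},\qquad D_Wf=(T_jf-fW_j)_{j=1}^d .
\]
Let $E(W)=\ker D_W$, and let $\CH_W$ be the span of the ranges of the elements of $E(W)$. Objects attached to tuples $\tT$ or $\bT^i$ carry a tilde or the index $i$.

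The operator $D_{\bT-W}$ of \cite{DV} acts on $\CH^{n\times n}$ by applying $D_W$ to each row. Thus $\bT\in\mathrm B_r(\Omega)_{nc}$ means that $D_W$ has closed range and $\dim E(W)=rn$ for all $W\in\Omega_n$ and all $n$, and that the spaces $\CH_W$ span a dense subspace of $\CH$. It is convenient not to specify $r$.

\begin{defn}
A tuple $\bT$ on $\CH\neq0$ belongs to $\mathrm B(\Omega)$ if $D_W$ is surjective with finite-dimensional kernel for all $W\in\Omega$, and the spaces $\CH_W$, $W\in\Omega$, span a dense subspace of $\CH$.
\end{defn}

\begin{lem}
$\mathrm B_r(\Omega)_{nc}\subset\mathrm B(\Omega)$ for every $r\ge1$.
\end{lem}

\begin{proof}
Let $Y\in\Omega_m$ and $W\in\Omega_n$. For small $K\in(\C^{m\times n})^d$, the point $V=\left[\begin{smallmatrix}Y&K\\0&W\end{smallmatrix}\right]$ lies in $\Omega$. We have $(f,u)\in E(V)$ if and only if $f\in E(Y)$ and $D_Wu=(fK_j)_j$. The map $(f,u)\mapsto f$ from $E(V)$ to $E(Y)$ has kernel $0\oplus E(W)$, so it is onto by counting dimensions. Hence the range of $D_W$ contains $(\CH_Y^{1\times n})^{\oplus d}$ for every $Y$. This range is therefore dense, and it is closed by hypothesis.
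\end{proof}

For $S\in\GL(n,\C)$ we have
\begin{equation}\label{eq:equiv}
D_{S^{-1}WS}(fS)=(D_Wf)S,\qquad E(S^{-1}WS)=E(W)S .
\end{equation}
The similarity envelope of $\Omega$ is again a nc domain, because $\GL(n,\C)$ is connected. By \eqref{eq:equiv} it defines the same class $\mathrm B(\Omega)$. \emph{We therefore replace $\Omega$ by its similarity envelope from now on.}

Let $\bT\in\mathrm B(\Omega)$. The orthogonal projection $\Pi_W=I-D_W^*(D_WD_W^*)^{-1}D_W$ onto $E(W)$ is real analytic in $W$, so its rank is constant on each level. Comparing $W^{\oplus m}$ with $Y^{\oplus n}$, for $W\in\Omega_n$ and $Y\in\Omega_m$, gives $\dim E(W)=rn$ with a constant $r>0$. We call $r$ the \emph{rank} of $\bT$.

If $L$ is a bounded right inverse of $D_{W_0}$, then $f\mapsto f-L(D_WL)^{-1}D_Wf$ maps $E(W_0)$ isomorphically onto $E(W)$ for $W$ near $W_0$, and it depends holomorphically on $W$. So the spaces $E(W)$ form an ordinary hermitian holomorphic vector bundle $E_n\to\Omega_n$.

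The restriction of $\bT$ to a nonzero reducing subspace is again in $\mathrm B(\Omega)$. Since each orthogonal summand contributes to $\dim E(W)$, the tuple is a finite orthogonal sum of \emph{irreducible} tuples, that is, tuples with no nontrivial reducing subspace. Given $\bT,\tT\in\mathrm B(\Omega)$, we can thus write, up to unitary equivalence,
\begin{equation}\label{eq:decomp}
\bT=\bigoplus_{i=1}^q(\bT^i)^{\oplus m_i},\qquad \tT=\bigoplus_{i=1}^q(\bT^i)^{\oplus\widetilde m_i},\qquad m_i+\widetilde m_i>0,
\end{equation}
with $\bT^1,\dots,\bT^q\in\mathrm B(\Omega)$ irreducible and pairwise unitarily inequivalent.

\subsection{The algebra spanned by the eigenprojections}

For $W\in\Omega_n$, $x\in M_n$ and an orthonormal basis $\{\gamma_p\}$ of $E(W)$, put
\[
\rho_W(x)=\sum_p\gamma_p\,x\,\gamma_p^*\in\CB(\CH),\qquad \rho_W=\rho_W(I).
\]
These are the matrix entries of $\Pi_W$, in the sense that
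\begin{equation}\label{eq:entries}
\rho_W(zy^*)h=\big(\Pi_W(hy^*)\big)z .
\end{equation}
They are supported on the finite-dimensional space $\CH_W$, and $\rho_W$ is a positive operator with range $\CH_W$ and trace $rn$. Also $\rho_{Y\oplus W}(x\oplus x')=\rho_Y(x)+\rho_W(x')$. For an arbitrary basis $\{\beta_p\}$ of $E(W)$, with Gram matrix $G_{pq}=\tr\beta_p^*\beta_q$, we have
\begin{equation}\label{eq:basis}
\rho_W(x)=\sum_{p,q}(G^{-1})_{pq}\,\beta_p\,x\,\beta_q^* .
\end{equation}
Let $\CS_n$ be the linear span of the operators $\rho_W(x)$ with $W\in\Omega_n$ and $x\in M_n$.

\begin{lem}\label{lem:algebra}
$\CS_m\CS_n\subset\CS_{m+n}$ for all levels $m,n$.
\end{lem}

\begin{proof}
Let $Y\in\Omega_m$, $W\in\Omega_n$ and $V=Y\oplus W$, and let $\{\gamma_p\}$ be an orthonormal basis of $E(V)$. For a hermitian $a\in M_{m+n}$ and small real $t$, put $S_t=(I+ta)^{1/2}$. The basis $\{\gamma_pS_t\}$ of $E(S_t^{-1}VS_t)$ has Gram matrix $G(t)_{pq}=\delta_{pq}+t\tr(\gamma_p^*\gamma_qa)$. By \eqref{eq:basis},
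\[
\sum_{p,q}(G(t)^{-1})_{pq}\,\gamma_p\,x\,\gamma_q^*\in\CS_{m+n}\qquad(x\in M_{m+n}).
\]
This curve lies in a finite-dimensional space, so its derivative at $t=0$ is in $\CS_{m+n}$. Hence $\sum_{p,q}\tr(\gamma_p^*\gamma_qa)\gamma_px\gamma_q^*\in\CS_{m+n}$ for hermitian $a$, and by linearity for all $a$. For $a=z'y^*$ and $x=zy'^*$ this operator is $\rho_V(zy^*)\rho_V(z'y'^*)$. Every product $\rho_Y(x)\rho_W(x')$ is a linear combination of such operators.
\end{proof}

\begin{prop}\label{prop:sep}
Let $\bT^1,\dots,\bT^q\in\mathrm B(\Omega)$ be irreducible and pairwise unitarily inequivalent, and let $C_i\in\CB(\CH^i)$. If $\sum_i\tr\big(C_i\rho^i_W(x)\big)=0$ for all $W$ and $x$, then every $C_i$ is zero.
\end{prop}

\begin{proof}
Consider $\bT=\bigoplus_i\bT^i$ and $C=\bigoplus_iC_i$. By Lemma \ref{lem:algebra}, $\CS=\sum_n\CS_n$ is a $*$-algebra of finite rank operators. It is nondegenerate because the spaces $\CH_W$ span a dense subspace.

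By \eqref{eq:entries}, an operator $A$ commutes with $\CS$ if and only if left multiplication by $A$ and by $A^*$ preserves every $E(W)$. Now $A$ preserves $E(W)$ exactly when every $T_jA-AT_j$ vanishes on $\CH_W$. So the commutant of $\CS$ is that of $\{T_j,T_j^*\}_j$. By Schur's lemma and the bicommutant theorem, $\CS$ is ultraweakly dense in $\bigoplus_i\CB(\CH^i)$.

For $a\in\CS$, the ultraweakly continuous functional $b\mapsto\tr(Cab)$ vanishes on $\CS$, and hence at $b=(Ca)^*$. Thus $Ca=0$ for all $a\in\CS$, and $C=0$.
\end{proof}

\section{The total curvature}\label{sec:curv}

In the first half of this section we write the total curvature as a trace and compute its leading term along certain curves in a similarity orbit. In the second half we deduce the main theorem.

\subsection{A trace formula}

\begin{defn}
The \emph{total curvature} of $\bT\in\mathrm B(\Omega)$ at $W\in\Omega_n$ is
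\[
\kappa_{\bT}(W)=\sum_{j=1}^d\sum_{a,b=1}^n\frac{\partial^2}{\partial(W_j)_{ab}\,\partial\overline{(W_j)_{ab}}}\log\det G(W),
\]
where $G$ is the Gram matrix of a local holomorphic frame of $E_n$.
\end{defn}

A change of frame adds a pluriharmonic function to $\log\det G$, so $\kappa_{\bT}$ is well defined. It is real analytic on each level, depends only on the unitary equivalence class of $\bT$, and satisfies $\kappa_{\bT\oplus\tT}=\kappa_{\bT}+\kappa_{\tT}$.

Let $\iota_j$ be the inclusion of the $j$-th summand of $(\CH^{1\times n})^{\oplus d}$. The solution of least norm of $D_Wu=g$ is a bounded linear function of $g$. So there is a positive operator $B_W\in\CB(\CH)$ with
\begin{equation}\label{eq:B}
\langle B_Wh,h\rangle=\sum_{j=1}^d\sum_{b=1}^n\min\big\{\|u\|^2:\ D_Wu=\iota_j(he_b^*)\big\}.
\end{equation}
Clearly $B_W$ is injective and $B_{Y\oplus W}=B_Y+B_W$.

\begin{lem}\label{lem:trace}
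$\kappa_{\bT}(W)=\tr(\rho_WB_W)>0$.
\end{lem}

\begin{proof}
Take a holomorphic frame $\{\gamma_p\}$ that is orthonormal at $W$, and let a dot denote the derivative along the complex line $W+\lambda K$ at $\lambda=0$. Then
\[
\partial_\lambda\partial_{\bar\lambda}\log\det G\big|_{\lambda=0}=\sum_p\|\dot\gamma_p\|^2-\sum_{p,q}|\langle\dot\gamma_p,\gamma_q\rangle|^2=\sum_p\|(I-\Pi_W)\dot\gamma_p\|^2 .
\]
Differentiating the eigenvector equation gives $D_W\dot\gamma_p=(\gamma_pK_j)_j$, and $(I-\Pi_W)\dot\gamma_p$ is the solution of least norm. When $K$ is $e_ae_b^*$ in the $j$-th place and zero elsewhere, the right side is $\iota_j((\gamma_pe_a)e_b^*)$. Summing over $j,a,b$ gives $\sum_{p,a}\langle B_W\gamma_pe_a,\gamma_pe_a\rangle=\tr(\rho_WB_W)$.
\end{proof}

\subsection{Degeneration along a similarity orbit}\label{ss:degen}

Fix a point $X\in\Omega_s$ and a point $Z\in\Omega_m$ with $m\ge2$ and $(Z_1)_{m1}\neq0$. Such a $Z$ exists because the levels are open. These choices do not depend on the tuple. For $u=(u_1,\dots,u_m)\in\CH^{1\times m}$, write $u'=(u_1,\dots,u_{m-1})$. For $h\in\CH$, put
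\[
\CU_j(h)=\{u\in\CH^{1\times m}:\ D_Zu=\iota_j(he_m^*)\}.
\]
This set is a translate of $E(Z)$.

\begin{lem}\label{lem:sigma}
There is a unique $L_jh\in\CU_j(h)$ minimizing $\|u'\|$, and $L_j$ is bounded and linear. With $L_{jk}h=(L_jh)e_k$, the operator
\[
\sigma=\sum_{j=1}^d\sum_{k=1}^{m-1}L_{jk}\,\rho_X\,L_{jk}^*
\]
is positive, of finite rank, and nonzero.
\end{lem}

\begin{proof}
Suppose that $u\in\CU_j(h)$ and $u'=0$. The first entry of $T_1u-uZ_1$ is zero, since $m\geq2$. It also equals $-(Z_1)_{m1}u_m$. So $u=0$, and then $h=0$.

In particular $\|u'\|$ is a Hilbert norm on the finite-dimensional space $E(Z)$, and the first assertion follows by orthogonal projection. The same observation shows that $(L_jh)'\neq0$ for $h\ne0$. Since $\rho_X\ne0$, we get $\tr\sigma>0$.
\end{proof}

Now let $Y\in\Omega_n$, let $y\in\C^n$ be a unit vector, and let $1\le k<m$, $-1<t<1$ and $0<\eps\le1$. Define $S\in\GL(n+m,\C)$ by its action on rows:
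\[
(f,u_1,\dots,u_m)S=\big(f+tu_ky^*,\ u_1,\dots,\sqrt{1-t^2}\,u_k,\dots,u_{m-1},\ \eps u_m\big).
\]
Thus $S=S_t\oplus\eps$, with $S_t$ independent of $\eps$. Put $W_\eps=S^{-1}(Y\oplus Z)S$. Since $(Z_1)_{m1}\ne0$, the last row of $(W_\eps)_1$ shows that $\|W_\eps\|\to\infty$ as $\eps\to0$.

\begin{prop}\label{prop:limit}
As $\eps\to0$, the operators $\eps^2B_{W_\eps}$ are bounded in norm and converge weakly. The numbers $\alpha_k(t)=\lim_{\eps\to0}\eps^2\tr(\rho_XB_{W_\eps})$ satisfy
\begin{equation}\label{eq:recover}
\sum_{k=1}^{m-1}\lim_{t\to0}\frac{\alpha_k(0)-\alpha_k(t)}{t^2}=\tr\big(\sigma\rho_Y(yy^*)\big).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:equiv} and \eqref{eq:B},
\[
\langle B_{W_\eps}h,h\rangle=\sum_{j,b}\min\big\{\|vS\|^2:\ D_{Y\oplus Z}v=\iota_j(he_b^*S^{-1})\big\}.
\]
For $b<n+m$ the constraint does not depend on $\eps$, so these terms are at most a constant times $\|h\|^2$. For $b=n+m$ the constraint says that $v=\eps^{-1}(f,u)$ with $f\in E(Y)$ and $u\in\CU_j(h)$.

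Put $Q=\rho_Y(yy^*)$. By \eqref{eq:entries}, $\langle Qg,g\rangle=\|\Pi_Y(gy^*)\|^2$ for $g\in\CH$. Hence $0\le Q\le I$ and
\[
\min_{f\in E(Y)}\|(f,u)S\|^2=\|u'\|^2-t^2\langle Qu_k,u_k\rangle+\eps^2\|u_m\|^2 .
\]
This expression decreases as $\eps$ decreases. It follows that $\eps^2B_{W_\eps}$ is bounded and that
\[
\lim_{\eps\to0}\eps^2\langle B_{W_\eps}h,h\rangle=\sum_j\min_{u\in\CU_j(h)}\big(\|u'\|^2-t^2\langle Qu_k,u_k\rangle\big).
\]

Write $u=L_jh+g$ with $g\in E(Z)$. By minimality, $\|u'\|^2=\|(L_jh)'\|^2+\|g'\|^2$. The terms of the last minimum that involve $g$ vanish at $g=0$, and they are bounded below by
\[
(1-t^2)\|g'\|^2-2t^2\|L_{jk}h\|\,\|g'\|\ \ge\ -\frac{t^4}{1-t^2}\|L_{jk}h\|^2 .
\]
So the minimum equals $\|(L_jh)'\|^2-t^2\langle QL_{jk}h,L_{jk}h\rangle+O(t^4)$. As $\rho_X$ has finite rank,
\[
\alpha_k(0)-\alpha_k(t)=t^2\sum_j\tr(\rho_XL_{jk}^*QL_{jk})+O(t^4).
\]
Summing over $k$ gives \eqref{eq:recover}.
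\end{proof}

\subsection{Unitary classification}

Below, a limit \emph{along orbits in $\Omega_N$} means the limit as $\|W\|\to\infty$ within each fixed unbounded similarity orbit in $\Omega_N$. No uniformity in the orbit or in $N$ is assumed.

\begin{thm}\label{thm:indep}
Let $\bT^1,\dots,\bT^q\in\mathrm B(\Omega)$ be irreducible and pairwise unitarily inequivalent, with total curvatures $\kappa_1,\dots,\kappa_q$, and let $c_1,\dots,c_q\in\C$. Suppose that
\[
\Big(\sum_ic_i\kappa_i\Big)\Big/\Big(\sum_i\kappa_i\Big)\longrightarrow0
\]
along orbits in $\Omega_N$ for infinitely many levels $N$. Then every $c_i$ is zero. In particular, $\kappa_1,\dots,\kappa_q$ are linearly independent.
\end{thm}

\begin{proof}
Fix $Y,y,k,t$ as in Subsection \ref{ss:degen}, and let $N$ be a large level for which the hypothesis holds. By \eqref{eq:levels}, $N-n-m$ is a level. Write it as $ps+s'$, where $s'$ is the least level in its residue class modulo $s$. Choose $U\in\Omega_{s'}$ and put $V=X^{\oplus p}\oplus U$. Then $W_\eps\oplus V$ tends to infinity within one orbit in $\Omega_N$ as $\eps\to0$. By Lemma \ref{lem:trace} and the additivity of $\rho$ and $B$,
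\begin{align*}
\eps^2\kappa_i(W_\eps\oplus V)={}&p\,\eps^2\tr(\rho^i_XB^i_{W_\eps})+\tr\big((\rho^i_{W_\eps}+\rho^i_U)\,\eps^2B^i_{W_\eps}\big)\\
&+\eps^2\tr\big((\rho^i_{W_\eps}+\rho^i_V)B^i_V\big).
\end{align*}
As $\eps\to0$, the first term tends to $p\,\alpha^i_k(t)$. The third tends to zero, because $\tr\rho^i_{W_\eps}$ is constant. The second is at most
\[
r_i(n+m+s')\sup_\eps\|\eps^2B^i_{W_\eps}\|,
\]
where $r_i$ is the rank of $\bT^i$. Since $s'$ takes only finitely many values, this bound can be taken independent of $N$.

In particular $\eps^2\sum_i\kappa_i(W_\eps\oplus V)$ is bounded in $\eps$. The hypothesis then gives $\eps^2\sum_ic_i\kappa_i(W_\eps\oplus V)\to0$. Therefore $p\,|\sum_ic_i\alpha^i_k(t)|$ is bounded independently of $N$. As $p\to\infty$ with $N$, we conclude that $\sum_ic_i\alpha^i_k(t)=0$.

This holds for all $k$ and $t$. By \eqref{eq:recover}, $\sum_i\tr(c_i\sigma^i\rho^i_Y(yy^*))=0$ for all $Y$ and $y$. The matrices $yy^*$ span $M_n$, so Proposition \ref{prop:sep} gives $c_i\sigma^i=0$. Finally, $\sigma^i\ne0$ by Lemma \ref{lem:sigma}.
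\end{proof}

\begin{thm}\label{thm:main}
Let $\Omega$ be a nc domain and let $\bT,\tT\in\mathrm B(\Omega)$ have arbitrary ranks. The following are equivalent.
\begin{enumerate}
\item $\bT$ and $\tT$ are unitarily equivalent.
\item For infinitely many levels $n$, $\kappa_{\bT}=\kappa_{\tT}$ on some nonempty open subset of $\Omega_n$.
\item For infinitely many levels $n$, $\kappa_{\bT}/\kappa_{\tT}\to1$ along orbits in $\Omega_n$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2). By real analyticity and connectedness, (2) gives equality on all of $\Omega_n$, and hence (3). Assume (3) and use the decomposition \eqref{eq:decomp}. Then $\kappa_{\bT}-\kappa_{\tT}=\sum_i(m_i-\widetilde m_i)\kappa_i$, and $\kappa_{\tT}\le(\max_i\widetilde m_i)\sum_i\kappa_i$. Theorem \ref{thm:indep} yields $m_i=\widetilde m_i$ for all $i$.
\end{proof}

\begin{rem}
(i) An isomorphism over $\Omega$ of the nc hermitian bundles of \cite{DV} induces isometric holomorphic isomorphisms $E_n^{\oplus n}\to\widetilde E_n^{\oplus n}$, and so forces $\kappa_{\bT}=\kappa_{\tT}$. Thus Theorem \ref{thm:main} contains \cite[Theorem 5.26]{DV}, without the bi-full hypothesis.

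(ii) By Theorem \ref{thm:indep}, if $\kappa_{\bT}=c\,\kappa_{\tT}$ for a constant $c$, then $c$ is a ratio $a/b$ of positive integers and $\bT^{\oplus b}$ is unitarily equivalent to $\tT^{\oplus a}$. Nothing similar holds at scalar points, where the Bergman backward shift has twice the curvature of the Hardy backward shift.
\end{rem}

\section{Local operators}\label{sec:local}

In this section we classify tuples by their local operators. For $W\in\Omega_n$, put $\CH_W^{(-1)}=0$. For $\ell\ge0$, let $\CH_W^{(\ell)}$ be the span of the ranges of all $u\in\CH^{1\times n}$ such that every $T_ju-uW_j$ has range in $\CH_W^{(\ell-1)}$. By induction, these spaces are finite-dimensional, increasing and invariant under $\bT$, and $\CH_W^{(0)}=\CH_W$.

The bimodule denoted by $\mathcal N_{\ell+1,W}$ in \cite[Section 6.2]{DV} is $\CH_W^{(\ell)}\otimes M_n$. The \emph{local operator of order $\ell$} is the tuple
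\[
N^{(\ell)}_{\bT,W}=\big(T_j|_{\CH_W^{(\ell)}}\otimes I-I\otimes R_{W_j}\big)_{j=1}^d
\]
on this space. Here $R_{W_j}$ is right multiplication on $M_n$, which carries the Hilbert-Schmidt norm. We allow $\ell=0$.

\begin{lem}\label{lem:cancel}
If $N^{(\ell)}_{\bT,W}$ and $N^{(\ell)}_{\tT,W}$ are unitarily equivalent, then there is a unitary $\CH_W^{(\ell)}\to\widetilde\CH_W^{(\ell)}$ intertwining the restrictions of $\bT$ and $\tT$. It maps $\CH_W^{(k)}$ onto $\widetilde\CH_W^{(k)}$ for all $k\le\ell$.
\end{lem}

\begin{proof}
We use the theorem of Specht and Wiegmann \cite{Specht,Wiegmann}: two tuples of matrices are unitarily equivalent if every word in the matrices and their adjoints has the same trace for both.

Let $A$ and $\widetilde A$ be the two restrictions, and let $R=(R_{W_j})_j$. For a word $w$ of length $p$ in $d$ letters and their adjoints,
\[
\tr w(N^{(\ell)}_{\bT,W})=\sum_{P\subset\{1,\dots,p\}}(-1)^{p-|P|}\tr w_P(A)\,\tr w_{P^c}(R),
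\]
where $w_P$ is the subword in the positions $P$. The term with $P=\{1,\dots,p\}$ is $n^2\tr w(A)$, and the other terms involve only shorter words in $A$. Induction on $p$, starting with the empty word, gives $\tr w(A)=\tr w(\widetilde A)$ for all $w$. The last assertion follows by induction on $k$, because the spaces $\CH_W^{(k)}$, $k\le\ell$, can be computed from $A$ and $W$ alone.
\end{proof}

\begin{lem}\label{lem:dense}
For every $W\in\Omega$, the union of the spaces $\CH_W^{(\ell)}$ is dense in $\CH$.
\end{lem}

\begin{proof}
Let $W\in\Omega_n$, and let $h$ be orthogonal to this union. Fix $Y\in\Omega_k$ and put $V=W^{\oplus k}$. Then $\CH_V^{(\ell)}=\CH_W^{(\ell)}$ for all $\ell$.

Restrict a local holomorphic section of $E_{kn}$ to a line $V+\lambda K$, and write it as $\sum_\ell\lambda^\ell f_\ell$. We have $T_jf_\ell-f_\ell V_j=f_{\ell-1}K_j$, with $f_{-1}=0$. So $f_\ell$ has range in $\CH_W^{(\ell)}$. It follows that $\langle\rho_Uh,h\rangle=0$ for all $U$ near $V$, and by real analyticity for all $U\in\Omega_{kn}$. Taking $U=Y^{\oplus n}$ gives $h\perp\CH_Y$. As $Y$ was arbitrary, $h=0$.
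\end{proof}

\begin{lem}\label{lem:glue}
Let $(\CM_k)$ and $(\widetilde\CM_k)$ be increasing sequences of finite-dimensional invariant subspaces for $\bT$ and $\tT$, with dense unions. Let $J_k:\CM_k\to\widetilde\CM_k$ be intertwiners such that $J_k\CM_i=\widetilde\CM_i$ for $i\le k$ and $\|h\|\le\|J_kh\|\le a_k\|h\|$ on $\CM_k$, where $a_k\to a<\infty$. Then there is an invertible intertwiner $J:\CH\to\widetilde\CH$ with $\|h\|\le\|Jh\|\le a\|h\|$ for all $h$.
\end{lem}

\begin{proof}
A diagonal argument gives a subsequence of $(J_k)$ that converges on each $\CM_i$. The limit intertwines the tuples, satisfies the stated bounds, and maps $\CM_i$ onto $\widetilde\CM_i$. It extends by continuity to the required operator.
\end{proof}

\begin{thm}\label{thm:local}
For $\bT,\tT\in\mathrm B(\Omega)$, the following are equivalent.
\begin{enumerate}
\item $\bT$ and $\tT$ are unitarily equivalent.
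\item For infinitely many levels $n$, the tuples $N^{(0)}_{\bT,W}$ and $N^{(0)}_{\tT,W}$ are unitarily equivalent at each $W$ in some nonempty open subset of $\Omega_n$.
\item There is one point $W\in\Omega$ at which $N^{(\ell)}_{\bT,W}$ and $N^{(\ell)}_{\tT,W}$ are unitarily equivalent for infinitely many $\ell$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2) and (3). Lemmas \ref{lem:cancel}, \ref{lem:dense} and \ref{lem:glue}, with $a_k=1$, show that (3) implies (1).

Assume (2). At each of the given points, Lemma \ref{lem:cancel} provides a unitary intertwiner $\CH_W\to\widetilde\CH_W$. It carries an orthonormal basis of $E(W)$ to one of $\widetilde E(W)$. Hence
\begin{equation}\label{eq:moment}
\tr\rho_W(x)=\tr\widetilde\rho_W(x)\qquad\text{for all }x.
\end{equation}
By \eqref{eq:basis} both sides are real analytic in $W$, so \eqref{eq:moment} holds on infinitely many whole levels. By \eqref{eq:levels}, every $W\in\Omega$ has a direct sum $W\oplus V$ in one of these levels. Since $\rho_W(x)=\rho_{W\oplus V}(x\oplus0)$, the identity \eqref{eq:moment} holds on all of $\Omega$. Now use \eqref{eq:decomp} and apply Proposition \ref{prop:sep} with $C_i=(m_i-\widetilde m_i)I$.
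\end{proof}

By Lemma \ref{lem:cancel}, order zero in (2) may be replaced by any other order. This answers the question on finite order in \cite{DV}, and the implication from (3) to (1) is the statement sought in \cite[Remark 6.7]{DV}.

\section{Similarity}\label{sec:sim}

We now compare the distance between two tuples with the distance between their bundles. For $\bT,\tT\in\mathrm B(\Omega)$ and a level $n$, put
\begin{align*}
\delta&=\inf\big\{\|J\|\,\|J^{-1}\|:\ J\text{ is invertible and }JT_j=\widetilde T_jJ\text{ for all }j\big\},\\
\delta_n&=\inf_\Theta\Big(\sup_{W\in\Omega_n}\|\Theta_W\|\cdot\sup_{W\in\Omega_n}\|\Theta_W^{-1}\|\Big).
\end{align*}
Here $\Theta$ runs over the ordinary holomorphic bundle isomorphisms $E_n\to\widetilde E_n$ over the identity, and $\inf\emptyset=\infty$. Recall that $\Omega$ is invariant under similarities. The key point is that boundedness alone makes a bundle map equivariant.

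\begin{lem}\label{lem:auto}
Every bounded holomorphic bundle map $\Theta:E_n\to\widetilde E_n$ satisfies
\[
\Theta_{S^{-1}WS}(fS)=\Theta_W(f)S,\qquad W\in\Omega_n,\ f\in E(W),\ S\in\GL(n,\C).
\]
\end{lem}

\begin{proof}
The case $n=1$ is trivial, so let $n\ge2$. Suppose first that $W_1$ is diagonal with distinct eigenvalues, and put $F(S)=\Theta_{S^{-1}WS}(fS)$. This function is holomorphic on $\GL(n,\C)$, takes values in the finite-dimensional space $\widetilde\CH_W^{1\times n}$, and is bounded by a constant times $\|S\|$. By the Riemann extension theorem and Liouville's theorem, $F$ is linear in $S$.

By \eqref{eq:equiv}, $F(S)=g(S)S$ with $g(S)\in\widetilde E(W)$. Choose a polynomial $p_k$ with $p_k(W_1)=e_ke_k^*$. Then
\[
p_k(\widetilde T_1)F(S)=g(S)e_k\,e_k^*S .
\]
So the functions $\lambda_b(S)=S_{kb}\,g(S)e_k$ are linear in $S$. The identity $S_{k2}\lambda_1=S_{k1}\lambda_2$ shows that the variable $S_{k1}$ divides $\lambda_1$. Hence $g(S)e_k$ is constant for every $k$, and $F(S)=F(I)S$.

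The assertion follows at all points similar to such a $W$. These points are dense in $\Omega_n$, and continuity completes the proof.
\end{proof}

\begin{thm}\label{thm:sim}
For $\bT,\tT\in\mathrm B(\Omega)$,
\[
\delta=\sup_n\delta_n=\lim_{n\to\infty}\delta_n,
\]
where $n$ runs over the levels. If $\delta$ is finite, the infimum defining it is attained. In particular, the tuples are similar if and only if $\delta_n$ is bounded on some infinite set of levels.
\end{thm}

\begin{proof}
A similarity $J$ induces the bundle isomorphisms $f\mapsto Jf$, so $\delta_n\le\delta$. It remains to assume that $a=\liminf\delta_n$ is finite and to construct $J$ with $\|J\|\,\|J^{-1}\|\le a$. The ranks are then equal.

Choose a sequence $Y_1,Y_2,\dots$ in $\Omega$ that is dense in each level. Put $V_k=Y_1\oplus\dots\oplus Y_k$, $\CM_k=\CH_{V_k}$ and $\widetilde\CM_k=\widetilde\CH_{V_k}$. These invariant subspaces increase. Their unions are dense, by the continuity of $\rho_W$ and $\widetilde\rho_W$.

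Fix $k$, let $\nu$ be the size of $V_k$, and put $a_k=a+1/k$. There is a level $N$ such that $N-\nu^2$ is a level and some holomorphic isomorphism $\Theta:E_N\to\widetilde E_N$ satisfies $\|f\|\le\|\Theta f\|\le a_k\|f\|$. Choose $W=V_k^{\oplus\nu}\oplus U\in\Omega_N$.

By Lemma \ref{lem:auto}, $\Theta_W$ commutes with right multiplication by every invertible matrix commuting with $W$. By linearity, the same holds for every matrix commuting with $W$. Using the matrix units that permute the copies of $V_k$, we obtain
\[
\Theta_W(f_1,\dots,f_\nu,0)=(\theta f_1,\dots,\theta f_\nu,0)
\]
for a linear bijection $\theta:E(V_k)\to\widetilde E(V_k)$.

Lemma \ref{lem:auto} also gives $\|fS\|\le\|\Theta_W(f)S\|\le a_k\|fS\|$ for $f\in E(W)$ and invertible $S$. By continuity this holds for all $S\in M_N$. Let $S$ have a single nonzero column, obtained by stacking $e_1,\dots,e_\nu\in\C^\nu$ and a zero block. We get
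\[
\Big\|\sum_{i=1}^\nu f_ie_i\Big\|\le\Big\|\sum_{i=1}^\nu(\theta f_i)e_i\Big\|\le a_k\Big\|\sum_{i=1}^\nu f_ie_i\Big\|,\qquad f_i\in E(V_k).
\]
Every vector in $\CM_k$ has the form $\sum_if_ie_i$. So there is a bijection $J_k:\CM_k\to\widetilde\CM_k$ with $J_kf=\theta f$ for $f\in E(V_k)$, and $\|h\|\le\|J_kh\|\le a_k\|h\|$. It is an intertwiner, since
\[
J_kT_jf=(\theta f)(V_k)_j=\widetilde T_jJ_kf .
\]
Being a bijective intertwiner, it maps $E(V_i)$ onto $\widetilde E(V_i)$, and hence $\CM_i$ onto $\widetilde\CM_i$, for $i\le k$. Lemma \ref{lem:glue} now provides $J$.
\end{proof}

\section{The number of levels}\label{sec:levels}

In this section we ask whether finitely many levels can suffice. The answer depends on the number of variables.

\subsection{Several variables}

\begin{prop}\label{prop:sharp}
Let $d\ge2$, $\bT\in\mathrm B(\Omega)$ and $N\ge1$. There are uncountably many pairwise unitarily inequivalent tuples, all similar to $\bT$, with the following property. At all levels $n\le N$ they have the same hermitian holomorphic bundles as $\bT$, and the same local operators of orders $\ell\le N$.
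\end{prop}

\begin{proof}
Let $p$ be a nonzero nc polynomial in $x_1,x_2$ that vanishes on all matrices of size at most $N$. For example, take the alternating sum of the products, in all orders, of the $N^2+1$ words $x_1^kx_2$, $0\le k\le N^2$. If $W$ has size at most $N$ and $u$ is as in the definition of $\CH_W^{(\ell)}$, then $p(\bT)u=p(\bT)u-up(W)$ has range in $\CH_W^{(\ell-1)}$. Therefore $\CM=\ker p(\bT)^{N+1}$ contains $\CH_W^{(\ell)}$ for all such $W$ and all $\ell\le N$.

We claim that $\CM\ne\CH$. The nonzero polynomial $p^{N+1}$ does not vanish identically on matrices of large size. Also, since $d\ge2$, a generic tuple of matrices has no nontrivial invariant subspace. So some $V\in\Omega$ has no such subspace and satisfies $p(V)^{N+1}\ne0$. A nonzero $f\in E(V)$ is injective, because its kernel is invariant under $V$. Thus $p(\bT)^{N+1}f=fp(V)^{N+1}\ne0$, which proves the claim.

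Choose a unit vector $h\perp\CM$. For $t>0$, put $J_t=I+(t-1)hh^*$ and $\bT_t=J_t\bT J_t^{-1}$. As $J_t$ fixes $\CM$ pointwise, $\bT_t$ has the same bundles and local operators as $\bT$ in the stated range.

The line $\C h$ does not reduce $\bT$. Otherwise the restriction would lie in $\mathrm B(\Omega)$, and $D_W:\C^n\to\C^{dn}$ would be onto with nonzero kernel. With respect to $\C h\oplus h^\perp$, conjugation by $J_t$ multiplies the off-diagonal blocks by $t$ and $t^{-1}$. So the unitary invariant $\max_j\|(T_t)_j\|$ is a continuous unbounded function of $t$, and it takes uncountably many values.
\end{proof}

Thus, for $d\geq 2$, a set of levels suffices in Theorems \ref{thm:main}, \ref{thm:local}(2) and \ref{thm:sim} if and only if it is infinite. Likewise, no finite order suffices in Theorem \ref{thm:local}(3).

\subsection{One variable}

Let $\CD\subset\C$ be a domain, and let $\Omega$ be the nc domain of all matrices with spectrum in $\CD$. An operator $T$ in the classical class $\mathrm B_r(\CD)$ lies in $\mathrm B(\Omega)$ and has rank $r$. Indeed, for triangular $W$ the operator $D_W$ is triangular, and its diagonal entries $T-W_{ii}$ are onto with kernels of dimension $r$.

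\begin{thm}\label{thm:one}
Let $T,\widetilde T\in\mathrm B_r(\CD)$ and $n\ge6r^2$. If $\kappa_T=\kappa_{\widetilde T}$ on $\Omega_n$ and on $\Omega_{n+1}$, then $T$ and $\widetilde T$ are unitarily equivalent.
\end{thm}

\begin{proof}
Use \eqref{eq:decomp}, and put $c_i=m_i-\widetilde m_i$. The ranks of the $T^i$ satisfy $\sum_ir_i^2\le2r^2$. In Subsection \ref{ss:degen} take $s=1$, $m=2$ and $Y\in\Omega_{n-2}$. By Lemma \ref{lem:trace},
\[
\eps^2\big(\kappa_i(W_\eps\oplus X)-\kappa_i(W_\eps)\big)\longrightarrow\alpha^i_1(t).
\]
The hypothesis and \eqref{eq:recover} therefore give
\begin{equation}\label{eq:finite}
\tr\Big(\big(\textstyle\bigoplus_ic_i\sigma^i\big)A\Big)=0\qquad(A\in\CS_{n-2}),
\end{equation}
where the spaces $\CS_k$ refer to $\bigoplus_iT^i$. They increase with $k$, since $1$ is a level.

For $a\in\CD$, the operator $P_a=\rho_a=\bigoplus_iP^i_a$ is the orthogonal projection onto the classical eigenspace. By analyticity, the eigenvectors over any nonempty open subset of $\CD$ span a dense subspace. So the real analytic functions $a\mapsto\tr(\sigma^iP_a^i)$ do not vanish identically. Fix $z\in\CD$ at which none of them vanishes, and a neighbourhood $\mathcal O$ of $z$ on which $\|P_a-P_z\|<1$.

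The commutant argument of Proposition \ref{prop:sep} shows that the algebra generated by the $P_a$, $a\in\mathcal O$, is weakly dense in $\bigoplus_i\CB(\CH^i)$. Hence the words $P_zP_{a_1}\cdots P_{a_k}P_z$, with $a_1,\dots,a_k\in\mathcal O$, span the algebra $\mathcal C=\bigoplus_i\CB(P_z^i\CH^i)$. Its dimension is at most $2r^2$.

For $a\in\mathcal O$, the operator $P_a$ maps the range of $P_z$ bijectively onto its own range. Thus
\[
P_a=P_a(P_zP_aP_z)^{-1}P_a,
\]
where the inverse is taken in $\mathcal C$ and is a polynomial in $P_zP_aP_z$. Substituting this for each letter of a word shows that $\mathcal C$ is generated by the elements $P_zP_aP_bP_z$, $a,b\in\mathcal O$.

The span of the products of at most $k$ of these generators grows strictly with $k$ until it equals $\mathcal C$. For $k=0$ it is $\C P_z$, so it equals $\mathcal C$ for $k=2r^2-1$. Such products are words of length at most $3k+1=6r^2-2$ in the projections $P_a$. By Lemma \ref{lem:algebra}, $\mathcal C\subset\CS_{n-2}$. Taking $A=P_z^i$ in \eqref{eq:finite} gives $c_i=0$.
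\end{proof}

The levels in Theorem \ref{thm:one} must depend on the rank.

\begin{ex}\label{ex:clifford}
For $N\geq1$ and $r=2^N$, we construct unitarily inequivalent operators $T_+,T_-\in\mathrm B_r(\mathbb D)$ whose total curvatures agree at all levels $n\le N$.

Let $\Gamma_1,\dots,\Gamma_{2N+1}$ be anticommuting self-adjoint unitaries on $\C^r$ whose product is a scalar. Let $\xi_0,\xi_1,\dots$ be the standard basis of $\ell^2$. Let $F_1,\dots,F_{2N+1}$ be the linearly independent self-adjoint operators
\[
\xi_1\xi_1^*,\qquad \xi_1\xi_k^*+\xi_k\xi_1^*,\qquad \sqrt{-1}\,(\xi_1\xi_k^*-\xi_k\xi_1^*)\qquad(2\le k\le N+1).
\]
For small $\eta>0$, the operators $G_\pm=I\pm\eta\sum_iF_i\otimes\Gamma_i$ are positive and invertible. Let $T_\pm$ be the backward shift on $\ell^2\otimes\C^r$, equipped with the inner product $\langle G_\pm\,\cdot,\cdot\rangle$.

The eigenvectors at $W\in\Omega_n$ are $\sum_k\xi_k\otimes vW^k$, with $v\in\C^{r\times n}$. In this frame the Gram operator is
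\[
v\mapsto v\sum_{k\ge0}W^kW^{*k}\pm\eta\sum_i\Gamma_ivC_i,\qquad C_i=\sum_{k,l}(F_i)_{kl}W^lW^{*k}.
\]
Each $C_i$ has the form $M+M^*$ with $M\in\C[W]W^*$. By the Cayley-Hamilton theorem, such matrices form a real vector space of dimension at most $2n$. For $n\le N$ there is thus a real unit vector $(u_i)$ with $\sum_iu_iC_i=0$. The self-adjoint unitary $\Gamma=\sum_iu_i\Gamma_i$ satisfies $\Gamma\Gamma_i\Gamma=2u_i\Gamma-\Gamma_i$. So $v\mapsto\Gamma v$ conjugates one Gram operator to the other. Their determinants are therefore equal, and $\kappa_{T_+}=\kappa_{T_-}$ on $\Omega_n$.

Suppose that a unitary $U$ intertwines $T_+$ and $T_-$. It preserves the kernel $\xi_0\otimes\C^r$ and acts there by a unitary matrix $U_0$. It also preserves the orthogonal complement of the kernel, which is $\xi_0^\perp\otimes\C^r$ for both inner products. The shift is injective on this complement, so induction gives $U(\xi_k\otimes v)=\xi_k\otimes U_0v$ for all $k$. Unitarity now forces $U_0^*\Gamma_iU_0=-\Gamma_i$ for all $i$. This is impossible, since the product of these $2N+1$ matrices is a nonzero scalar.
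\end{ex}

\begin{rem}
Let $n(r)$ be the least integer such that the total curvature at levels up to $n(r)$ classifies $\mathrm B_r(\mathbb D)$. Theorem \ref{thm:one} and Example \ref{ex:clifford} give $\log_2r<n(r)\le6r^2+1$ when $r$ is a power of two. We have not determined the true order of growth of $n(r)$.
\end{rem}

\end{document}
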